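# The critical window for rainbow stackings of random edge-colourings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to $o(1)$ and uniformly in the number of colours, the probability that $m$ random edge-colourings of $K_n$ have a rainbow stacking, for all $2\le m\le n^{2-\eta}$. For fixed $m$, the number of stackings inside the window left open by earlier work is asymptotically Poisson. At $m\asymp n/\log n$ the threshold profile changes from Gumbel to Gaussian. The transition is confined to a single number of colours exactly when $m=o(n\log^3n)$. The main theorem also holds for complete uniform hypergraphs.

## 1. Introduction

Fix $d\ge2$, and let $\chi_1,\dots,\chi_m$ be independent uniformly random $r$-colourings of the $d$-subsets of $[n]$. The case $d=2$ is that of edge-colourings of $K_n$. A *rainbow stacking* is a tuple $\pi\in\mathfrak S_n^m$ such that, for every $d$-set $e$, the colours $\chi_1(\pi_1^{-1}e),\dots,\chi_m(\pi_m^{-1}e)$ are distinct. Multiplying all the $\pi_k$ on the left by one permutation preserves this property, so we let $Y$ be the number of rainbow stackings with $\pi_1=\mathrm{id}$. Write
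$$N=\binom nd,\qquad L=\log n!.$$

### Previous results

Let $d=2$, let $m$ be fixed, and let $\omega\to\infty$. Alon, Defant and Kravitz [1] proved that with high probability (whp) $Y=0$ if $r\le \frac{mN}{2L}-\frac{\omega}{\log^2n}$, and that whp $Y>0$ if
$$r\ge \frac{mN}{2L}+\frac{2m-1}3+\frac m{2\log n}+\frac{\omega}{\log^2n}.$$
They asked whether there is a function $r_0(n)$ such that whp $Y=0$ for $r<r_0$ and whp $Y>0$ for $r>r_0$. They also noted that $m$ may grow slowly, without quantifying this, and proposed the extension to hypergraphs.

The best previous result is due to Liu, Ma, Xiang and Yan [6]. For $d=2$ and fixed $m$, put
$$\rho_*=\frac{mN}{2L}+\frac{2m-1}6 .$$
They proved that whp $Y=0$ for $r\le\rho_*-\omega/\log^2n$ and whp $Y>0$ for $r\ge\rho_*+\omega/\log^2n$. This answers the question of [1] for fixed $m$, and gives the exact threshold $\lceil\rho_*\rceil$ for a density-one set of $n$. Their theorem does not cover the window $r=\rho_*+O(1/\log^2n)$, or growing $m$.

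### New results

Define
$$\rho=\frac{mN}{2L}+\frac{2m-1}6+\frac{mL}{9N}+\frac m{4L},\qquad \gamma=\frac{2(m-1)L^2}{mN},\qquad \sigma^2=\frac{(m-1)L}N .$$
Let $Z$ be a standard normal variable with distribution function $\Phi$, and put
$$F(a,b)=1-\mathbb E\exp\big(-e^{a+bZ}\big).$$

**Theorem 1.** Fix $d\ge2$ and $\eta>0$, and let $2\le m=m(n)\le n^{2d-2-\eta}$.

(a) Uniformly over all integers $r\ge1$,
$$\mathbb P(Y>0)=F\big(\gamma(r-\rho),\sigma\big)+o(1).$$

(b) If $\gamma(r-\rho)\to a\in\mathbb R$ and $\sigma\to\sigma_0<\infty$, then $Y$ converges in distribution to a Poisson variable with random mean $e^{a+\sigma_0Z}$.

Part (a) contains the threshold theorems of [1] and [6]. For graphs, Theorem 1 has the following consequences.

**Corollary 2.** Let $d=2$ and $2\le m\le n^{2-\eta}$.

(a) If $m$ is fixed and $(r-\rho_*)\log^2n\to c\in\mathbb R$, then $Y$ is asymptotically Poisson with mean $e^{4c(m-1)/m}$. Every real $c$ occurs along some sequence of integer pairs $(n,r)$. Thus the exceptional values of $n$ in [6] cannot be removed.

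(b) We have
$$\mathbb P(Y>0)=o(1)+\begin{cases}1-\exp(-e^{\gamma(r-\rho)})&\text{if } m=o(n/\log n),\\[2pt] \Phi\Big((r-\rho)\sqrt{8n\log^3n/m}\Big)&\text{if } m\log n/n\to\infty.\end{cases}$$

(c) A function $r_0(n)$ as in the question of [1] exists if and only if $m=o(n\log^3n)$.

(d) The first moment does not always locate the threshold. If $m/(n\log n)\to\infty$ and $r=\rho-m/(8L)+O(1)$, then $\mathbb EY\to\infty$ but whp $Y=0$.

I recall a note of R. Gu extending [1] to hypergraphs, but have not been able to consult it. I therefore claim no priority for the location of the threshold when $d\ge3$ and $m$ is fixed.

### Method and tools

We use the conflict graph and the spanning-tree bound of [1]. Following [6], we expand the logarithm of a chromatic polynomial, here to one further order. There are two main additional steps.

First, $\mathbb EY^2/(\mathbb EY)^2$ is unbounded for large $m$, because the sizes of the colour classes fluctuate. We divide $Y$ by an explicit function of these sizes before taking moments. This is in the spirit of the conditioning method of Robinson and Wormald [7].

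Second, we obtain the Poisson law from two moments only, by a switching between stackings and tuples with exactly one conflict. This is a form of the exchangeable-pairs approach to Poisson approximation [3, 5].

We quote three published results.

* **Sokal [8].** The chromatic roots of a graph of maximum degree $\Delta$ have modulus at most $8\Delta$.
* **Farrell [4].** Suppose a graph has $v$ vertices, $k_j$ copies of $K_j$, and $c_4$ induced 4-cycles. Its chromatic polynomial begins
$$z^v-k_2z^{v-1}+\Big[\tbinom{k_2}2-k_3\Big]z^{v-2}-\Big[\tbinom{k_2}3-(k_2-2)k_3-c_4+2k_4\Big]z^{v-3}+\cdots.$$
* **Bhattacharya, Diaconis and Mukherjee [2, Theorem 1.2].** Colour the vertices of a graph with $k$ edges independently and uniformly with $r$ colours. If $r\to\infty$ and $k/r\to\infty$, then the number of monochromatic edges, minus $k/r$ and divided by $\sqrt{k/r}$, converges in distribution to $Z$.

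## 2. Setup

Throughout, $n$ is large and $m$ is as in Theorem 1. Put
$$\varepsilon=\frac LN,\quad M=mN,\quad q=N\binom m2,\quad p=\prod_{i=1}^{m-1}\Big(1-\frac ir\Big),\quad s^2=\frac1r\binom m2,$$
and let $\mu=\mathbb EY=n!^{m-1}p^N$. Since $\varepsilon\asymp n^{1-d}\log n$ and $N\varepsilon^2=O(\log^2n)$,
$$m\varepsilon^2+N\varepsilon^3+mN\varepsilon^4=o(1).\tag{1}$$

**Until Section 7 we assume that $\mu\ge1/n$ and $r\le n^{5d}$.** Then $q/r\le-N\log p\le(m-1)L+\log n$, and hence
$$m/r\le3\varepsilon,\qquad s^2\le2m\varepsilon,\qquad -N\log p=(1+O(\varepsilon))\,q/r.\tag{2}$$

Regard $\chi=(\chi_1,\dots,\chi_m)$ as a colouring of the $M$-element set $V=[m]\times\binom{[n]}d$. Let $\mathcal S=\{\pi\in\mathfrak S_n^m:\pi_1=\mathrm{id}\}$. For $\pi\in\mathcal S$, let $G_\pi$ be the graph on $V$ joining distinct vertices $(k,e)$ and $(l,e')$ when $\pi_ke=\pi_le'$. It consists of $N$ disjoint copies of $K_m$ and has $q$ edges. Let $I_\pi$ indicate that $\chi$ is proper on $G_\pi$, so that $Y=\sum_\pi I_\pi$.

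For $\beta\in\mathfrak S_n$, let $\phi(\beta)$ be the number of $d$-sets fixed by $\beta$. For $\tau\in\mathcal S$, put
$$w(\tau)=\sum_{k<l}\phi(\tau_k^{-1}\tau_l),\qquad x(\tau)=w(\tau)/q\in[0,1].$$
The graphs $G_\pi$ and $G_{\pi'}$ share exactly $w(\pi'\pi^{-1})$ edges. We write $w$ and $x$ for these values when a pair $(\pi,\pi')$ is understood. Let $\delta=(\log n)^{-1/2}$. An ordered pair with $\pi\ne\pi'$ is *far* if $x\le\delta$ and *near* otherwise. Let $X$ and $X'$ count the far and near pairs of rainbow stackings, so that
$$Y^2=Y+X+X'.$$

Finally, let $T_c$ be the number of vertices of $V$ with colour $c$, and define
$$R=\frac1N\bigg(\sum_c\binom{T_c}2-\frac1r\binom M2\bigg),\qquad \Lambda=\mu e^{-R-s^2/2}.$$
By pairwise independence, $R$ has mean $0$ and variance at most $m^2/(2r)\le2s^2$. If $s$ is bounded away from $0$, then $m\to\infty$ by (2), and [2] applies to the complete graph on $V$. Thus, writing $\Rightarrow$ for convergence in distribution,
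$$R\Rightarrow0\ \text{ if }s\to0,\qquad R/s\Rightarrow Z\ \text{ if }\liminf s>0.\tag{3}$$

## 3. Two stackings

Consider a uniformly random proper colouring of a graph of maximum degree at most $2m$. Given all other colours, the colour of a vertex is uniform among those absent from its neighbourhood. Hence
$$\mathbb P(\chi(u)=\chi(v))\le1/(r-2m)\qquad(u\ne v).\tag{4}$$
Put $L'=(1-1/\log n)L$.

**Lemma 3.** Uniformly over $\pi,\pi'\in\mathcal S$,
$$\mathbb E[I_\pi I_{\pi'}]=p^{2N}\exp\big((1+O(\varepsilon))w/r+o(1)\big),\tag{5}$$
$$\mathbb E[I_\pi I_{\pi'}]\le p^N(1+\mu e^{-m})\exp\big(-(m-1)L'(1-x)\big).\tag{6}$$

*Proof.* Let $H$ be a graph with at most $2M$ vertices and maximum degree at most $2m$. By Farrell's formula and Newton's identities, the first three power sums of its chromatic roots are $k_2$, $k_2+2k_3$ and $k_2+6k_3+6k_4-3c_4$. Sum $\log(1-z/r)$ over the roots $z$. Sokal's bound and (2) give
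$$\log\mathbb P(H\text{ is properly coloured})=-\frac{k_2}r-\frac{k_2+2k_3}{2r^2}-\frac{k_2+6k_3+6k_4-3c_4}{3r^3}+O(M\varepsilon^4).\tag{7}$$

Let $G=G_\pi\cup G_{\pi'}$. Call the components of $G_\pi$ rows and those of $G_{\pi'}$ columns. Let $z_{ab}$ be the size of the intersection of row $a$ with column $b$, so that $w=\sum\binom{z_{ab}}2$. Every clique of $G$ lies in a row or a column. Therefore $k_2(G)=2q-w$, and for $j=3,4$,
$$k_j(G)=2N\binom mj-\sum_{a,b}\binom{z_{ab}}j=2N\binom mj+O(m^{j-2}w).$$
An induced 4-cycle alternates between row edges and column edges. Using $2z_{ab}z_{a'b'}\le z_{ab}^2+z_{a'b'}^2$, we get
$$c_4(G)\le\sum_{a,a',b,b'}z_{ab}z_{ab'}z_{a'b'}z_{a'b}\le m^2\sum_{a,b}z_{ab}^2=m^2(M+2w).$$
From (7) for $G$, subtract (7) for $2N$ disjoint copies of $K_m$. The difference is $(1+O(\varepsilon))w/r+O(N\varepsilon^3+M\varepsilon^4)$. By (1), this proves (5).

For (6), add the $q(1-x)$ missing edges of $G$ to $G_\pi$ one at a time. Just before an edge $uv$ is added, take a uniform proper colouring of the current graph. By (4), the colour of $u$ is absent from the neighbourhood of $v$ with probability $1-O(\varepsilon)$. So $\chi(u)=\chi(v)$ with probability at least $(1-O(\varepsilon))/r$. By (2) there is thus a constant $K>0$ with
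$$\mathbb E[I_\pi I_{\pi'}]\le p^N(p^N)^{(1-K\varepsilon)(1-x)}.$$
Now use $p^N=\mu e^{-(m-1)L}\le(1+\mu e^{-m})e^{-(m-1)(L-2)}$ and $(1-K\varepsilon)(L-2)\ge L'$. ∎

## 4. Sums over permutations

We use four elementary facts.

**(P1)** For uniform $\beta\in\mathfrak S_n$, Burnside's lemma shows that $\mathbb E\phi^j$ is the number of orbits on $j$-tuples of $d$-sets. So $\mathbb E\phi=1$ and $\mathbb E\phi^j=O_j(1)$. In particular, $\mathbb P(\phi>1/\varepsilon)=n^{-\omega(1)}$.

**(P2)** If $\beta$ has $\alpha n$ fixed points, then
$$\phi(\beta)/N\le\alpha^2+2d(1-\alpha)/n.$$
To see this, choose a random ordered $d$-set. If the set is fixed, then either its first two points are both fixed, or one of them is sent to another point of the set.

**(P3)** The relative permutations $\tau_k^{-1}\tau_l$ along the edges of a spanning tree on $[m]$ parametrise $\mathcal S$ bijectively. For uniform $\tau\in\mathcal S$, they are therefore independent and uniform along the edges of any forest.

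**(P4)** (Cf. [1, 6].) Suppose a graph on $[m]$ has edge weights $\alpha_{kl}\in[0,1]$, and a maximum-weight spanning forest has total weight $A$. Then
$$\sum\alpha_{kl}^2\le\min\{A^2,\ A(A+1)/2\}.$$
Indeed, let $a_1\ge a_2\ge\cdots$ be the forest weights. If exactly $i$ of them exceed $z$, then the ends of every edge of weight greater than $z$ are connected through these $i$ forest edges. So there are at most $1+\dots+i$ such edges. Integrating against $2z\,dz$ gives
$$\sum\alpha_{kl}^2\le\sum_i ia_i^2\le\sum_{j\le i}a_ja_i=\tfrac12\Big(A^2+\sum a_i^2\Big),$$
and $\sum a_i^2\le\min\{A^2,A\}$.

Below, $f_{kl}=n\alpha_{kl}$ is the number of fixed points of $\tau_k^{-1}\tau_l$.

**Lemma 4.** For uniform $\tau\in\mathcal S$, uniformly in $0\le\theta\le4\varepsilon/m$,
$$\mathbb E\big[e^{\theta w};\,x\le\delta\big]=\exp\Big(\theta\binom m2+o(1)\Big).$$

*Proof.* If $x>\delta$, then some $\phi(\tau_k^{-1}\tau_l)$ exceeds $\delta N$. By (P1) this has probability $n^{-\omega(1)}$. Hence $\mathbb E[w\mid x\le\delta]=\binom m2+o(1)$, and Jensen's inequality gives the lower bound.

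For the upper bound, write $w=w_1+w_2$, where $w_1$ collects the pairs with $f_{kl}\le\sqrt n$. Let $\phi_1(\beta)$ equal $\phi(\beta)$ if $\beta$ has at most $\sqrt n$ fixed points, and $0$ otherwise. By (P2), $\theta m\phi_1=O(\log n)$. So by (P1), the event $\phi>1/\varepsilon$ contributes $n^{-\omega(1)}$ to $\mathbb Ee^{\theta m\phi_1}$. Off this event the exponent is at most $4$, and Taylor expansion gives
$$\mathbb Ee^{\theta m\phi_1}\le1+\theta m+O(\varepsilon^2).$$
By convexity,
$$e^{2\theta w_1}\le\frac1m\sum_k\exp\Big(\theta m\sum_{l\ne k}\phi_1(\tau_k^{-1}\tau_l)\Big).$$
Applying (P3) to each star and using (1), we obtain
$$\mathbb Ee^{2\theta w_1}\le\exp\big(\theta m(m-1)+o(1)\big).\tag{8}$$

Next apply (P4) to the graph of pairs with $f_{kl}>\sqrt n$. By (P2), $w_2\le(1+2d)NA^2$. If $x\le\delta$, then also $w_2\le\delta Nm^2$. Taking the geometric mean of these bounds gives $2\theta w_2=O(\sqrt\delta LA)\le\frac14An\log n$. Consequently
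$$e^{2\theta w_2}\mathbf 1_{x\le\delta}\le\sum_{\text{forests }\mathcal T}\ \prod_{kl\in\mathcal T}n^{f_{kl}/4}\mathbf 1_{f_{kl}>\sqrt n}.$$
A uniform permutation has $f$ fixed points with probability at most $1/f!$. By (P3), the right side has expectation at most
$$\Big(1+\sum_{f>\sqrt n}n^{f/4}/f!\Big)^{\binom m2}=1+o(1).$$
Combine this with (8) by Cauchy–Schwarz. ∎

**Lemma 5.** We have
$$\sum_{\tau\in\mathcal S\setminus\{\mathrm{id}\}:\ x>\delta}\exp\big(-(m-1)L'(1-x)\big)=o(1).$$

*Proof.* **The range $\delta<x\le1-\delta$.** Apply (P4) to the complete graph on $[m]$, and put $y=A/(m-1)$ and $g(y)=y(1+y)/2$. Since $(A+1)/m\le(1+y)/2$, facts (P2) and (P4) give $x\le g(y)+2d/n$. Thus
$$g(y)-g(x)\ge x(1-x)/2-2d/n\ge\delta/3.$$
As $g$ is increasing and $3/2$-Lipschitz on $[0,1]$, we get $y\ge x+\delta/5$.

There are at most $m^m(n+1)^m$ choices of the tree and of the numbers $f_{kl}$ on its edges. At most $n^j$ permutations move exactly $j$ points. By (P3), each choice therefore accounts for at most $n^{n(m-1)(1-y)}$ tuples. Since $L'=(1+O(1/\log n))n\log n$, this range contributes at most
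$$\exp\big((m-1)L'\,(O(1/\log n)-\delta/5)\big)=o(1).$$

**The range $x>1-\delta$.** Put $b(\beta)=1-\phi(\beta)/N$ and $b_{kl}=b(\tau_k^{-1}\tau_l)$. The $b_{kl}$ are normalised Hamming distances between the actions on $d$-sets, so they satisfy the triangle inequality. Their average over $k<l$ is $1-x$. By Markov's inequality, the set
$$\mathcal C=\Big\{k:\ \frac1m\sum_lb_{kl}\le\frac14\Big\}$$
has size at least $(1-4\delta)m$. By the triangle inequality, $b_{kl}\le1/2$ for $k,l\in\mathcal C$.

Let $\psi(b)=b$ for $b\le1/2$ and $\psi(b)=2b$ otherwise, and let $\Psi_k=\sum_l\psi(b_{kl})$. Then
$$m(m-1)(1-x)=2\sum_{k<l}b_{kl}\ge\sum_{k\in\mathcal C}\Psi_k .$$
With $L''=(1-4\delta)L'\sim n\log n$, convexity gives
$$e^{-(m-1)L'(1-x)}\le\frac1{|\mathcal C|}\sum_{k\in\mathcal C}e^{-L''\Psi_k}\le\frac2m\sum_{k=1}^me^{-L''\Psi_k}.$$
By (P3), the sum of the last expression over all $\tau\ne\mathrm{id}$ is
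$$2\big((1+\zeta)^{m-1}-1\big),\qquad\text{where }\ \zeta=\sum_{\beta\ne\mathrm{id}}e^{-L''\psi(b(\beta))}.$$
It remains to show that $m\zeta\to0$.

Suppose $\beta$ moves $j=(1-\alpha)n\ge2$ points. By (P2), $nb\ge j(1+\alpha-2d/n)$. If $\alpha\ge2/3$, this is at least $3j/2$. If $\alpha<2/3$, then $b>1/2$, so $\psi(b)=2b$. In both cases $n\psi(b)\ge3j/2$. Hence the permutations with $j\ge8d$ contribute at most $\sum_{j\ge8d}n^{-j/4}=O(n^{-2d})$ to $\zeta$.

For $j<8d$, every $d$-set containing exactly one moved point is moved, so $nb\ge(d-o(1))j$. These permutations contribute at most
$$\sum_{2\le j<8d}n^{(1-d)j+o(1)}=n^{2-2d+o(1)}.$$
Thus $m\zeta\le n^{-\eta+o(1)}$. ∎

## 5. The effect of the colour class sizes

**Lemma 6.** Let $G=G_\pi\cup G_{\pi'}$, where $\pi=\pi'$ is allowed. Uniformly in $\pi,\pi'$ and $0\le t\le3$,
$$\mathbb E\big[e^{tR}\mid\chi\text{ is proper on }G\big]=\exp\Big(\frac{t^2s^2}2-\frac{t\,|E(G)|}{Nr}+o(1)\Big).$$
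Moreover, a uniform proper colouring of $G$ has $\max_cT_c=O(L)$ whp.

*Proof.* Let $\nu$ denote probability and expectation for the distribution on proper colourings of $G$ with weights proportional to $e^{tR}$. The logarithmic derivative in $t$ of the left side is $\nu(R)$. So it suffices to prove, uniformly, that
$$\nu(R)=ts^2-|E(G)|/(Nr)+o(1).\tag{9}$$

**Step 1: the law of one colour.** Let $T_c^v$ count the vertices other than $v$ with colour $c$. Put $D_c^v=T_c^v-(M-1)/r$, so that $\sum_cD_c^v=0$. Let $C_v$ be the set of colours on the neighbours of $v$. Given all other colours, $v$ takes a colour $c\notin C_v$ with probability
$$e^{tD^v_c/N}/B_v,\qquad\text{where }B_v=\sum_{c\notin C_v}e^{tD_c^v/N}.\tag{10}$$
A proper colouring has $0\le T_c^v\le N$ and $|C_v|\le2m\le r/2$. So (10) is at most $K_0/r$, where $K_0=2e^3$.

It follows that $k$ given vertices share a colour with probability at most $(K_0/r)^{k-1}$. Since $M/r\le3L$, we get $\nu(\max_cT_c\ge k)\le M(3K_0L)^k/k!$. For a large constant $K$, therefore, $\max_cT_c\le KL$ except with probability $n^{-\omega(1)}$. Taking $t=0$ proves the last assertion of the lemma.

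Both $r$ and all random variables below are polynomially bounded in $n$. So the exceptional event is absorbed in the error terms, and we may use $D_c^v=O(L)=O(\varepsilon N)$ inside expectations.

**Step 2: an identity for $\nu(R)$.** Put $\kappa_v=\nu(D^v_{\chi(v)})$ and $\kappa=\max_v|\kappa_v|$. Counting ordered monochromatic pairs gives
$$\nu(R)=\frac1{2N}\sum_v\kappa_v.\tag{11}$$
For $u\ne v$ we have
$$D^v_{\chi(u)}=D^u_{\chi(u)}+\mathbf 1_{\chi(u)\ne\chi(v)}.\tag{12}$$
Let $S_v=\sum_c(D_c^v)^2$. Since $\sum_cD^v_c=0$, we have $S_v=\sum_{u\ne v}D^v_{\chi(u)}$. So (12) gives
$$\nu(S_v)=M\big(1+O(\kappa+\varepsilon)\big).\tag{13}$$

Fix $v$. By (10), $\kappa_v=\nu(A_v/B_v)$, where
$$A_v=\sum_{c\notin C_v}D_c^ve^{tD_c^v/N}=-\sum_{c\in C_v}D_c^v+(1+O(\varepsilon))\frac tN\sum_{c\notin C_v}(D_c^v)^2.\tag{14}$$
In particular $A_v=O(r\varepsilon L)$.

Let $\mathcal P$ be the set of unordered pairs of neighbours of $v$ with equal colours. The neighbourhood of $v$ is a union of two cliques, so each colour occurs in it at most twice. Hence $|C_v|=\deg v-|\mathcal P|$. Also $\nu(|\mathcal P|)=O(m^2/r)=O(r\varepsilon^2)$. Expanding the exponentials in (10) gives
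$$B_v=r-\deg v+|\mathcal P|+O(r\varepsilon^2).$$
Consequently
$$\kappa_v=\frac{\nu(A_v)}{r-\deg v}+O(\varepsilon^3L).\tag{15}$$

**Step 3: the quadratic term in (14).** By (12) and the bound $K_0/r$, each neighbour $u$ of $v$ satisfies $\nu((D^v_{\chi(u)})^2)\le2+2K_0\nu(S_u)/r$. So $\nu(\sum_{c\in C_v}(D_c^v)^2)=O(\varepsilon M(1+\kappa))$. By (13), the quadratic term has expectation
$$tm+O(m(\kappa+\varepsilon)).$$

**Step 4: the linear term in (14).** We have
$$\sum_{c\in C_v}D_c^v=\sum_{u\sim v}D^v_{\chi(u)}-\sum_{\{u,u'\}\in\mathcal P}D^v_{\chi(u)}.$$
By (12), the first sum has expectation $\deg v+O(m\kappa)$.

For the second sum, fix distinct nonadjacent neighbours $u,u'$ of $v$. When $\chi(u)=\chi(u')$, we have $D^v_{\chi(u)}=D^{u'}_{\chi(u)}+1$, and the latter expression does not involve $\chi(u')$. Condition on all colours except $\chi(u')$. By (10), outside the exceptional event, the conditional probability that $\chi(u')=\chi(u)$ is $(1+O(\varepsilon))r^{-1}\mathbf 1_{\chi(u)\notin C_{u'}}$. Since $u$ is not adjacent to $u'$, we have $\nu(\chi(u)\in C_{u'})=O(\varepsilon)$. Using (12) once more,
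$$\nu\big(\mathbf 1_{\chi(u)=\chi(u')}D^v_{\chi(u)}\big)=\frac{\nu(D^{u'}_{\chi(u)})+1+O(\varepsilon L)}r=O\Big(\frac{1+\kappa+\varepsilon L}r\Big).$$
There are $O(m^2)$ such pairs. So the second sum has expectation $O(m\varepsilon(1+\kappa+\varepsilon L))$.

**Step 5: conclusion.** Substituting Steps 3 and 4 into (15) gives
$$\kappa_v=\frac{tm-\deg v}r+O(\varepsilon\kappa+\varepsilon^2+\varepsilon^3L).$$
Since $\varepsilon^2L=o(1)$, maximising over $v$ shows that $\kappa=O(\varepsilon)$. The error term is therefore $O(\varepsilon^2+N\varepsilon^4)$. Now (11) yields
$$\nu(R)=\frac{tm^2}{2r}-\frac{|E(G)|}{Nr}+O(m\varepsilon^2+mN\varepsilon^4).$$
This is (9), by (1) and the relation $m^2/(2r)=s^2+O(\varepsilon)$. ∎

**Proposition 7.** Uniformly for $0\le t\le3$,
$$\mathbb E[Ye^{tR}]\sim\mu\,e^{s^2(t^2/2-t)},\tag{16}$$
$$\mathbb E[Xe^{tR}]\sim\mu^2e^{s^2(t^2/2-2t+1)},\tag{17}$$
$$\mathbb E[X'e^{tR}]=o(1+\mu e^{-m})\,\mu\,e^{s^2(t^2/2-t)}.\tag{18}$$

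*Proof.* Note that $q/(Nr)=s^2$. Lemma 6 with $\pi=\pi'$ gives (16).

For a pair $(\pi,\pi')$ we have $|E(G)|=2q-w$. Since $1/N=O(\varepsilon)$, Lemma 6 and (5) give
$$\mathbb E[I_\pi I_{\pi'}e^{tR}]=p^{2N}\exp\big(s^2(t^2/2-2t)+(1+O(\varepsilon))w/r+o(1)\big).$$
Bound the sum over far pairs above and below using Lemma 4 with $\theta=(1\pm K\varepsilon)/r$, for a large constant $K$. As $\varepsilon s^2=o(1)$, we get (17).

For (18), use Lemma 6 with $|E(G)|\ge q$, then (6) and Lemma 5. ∎

Taking $t=1+u$ in (16), $t=2+u$ in (17) and $t=1$ in (18) gives, uniformly for $|u|\le1$,
$$\mathbb E\Big[\frac Y\Lambda e^{uR}\Big]\sim\mathbb E\Big[\frac X{\Lambda^2}e^{uR}\Big]\sim e^{s^2u^2/2},\qquad \mathbb E\Big[\frac{X'}\Lambda\Big]=o(1+\mu e^{-m}).\tag{19}$$

## 6. The limit law

**Proposition 8.** If $\mu\to\mu_0\in(0,\infty)$ and $s\to s_0<\infty$, then $Y$ converges in distribution to a Poisson variable with random mean $\mu_0e^{s_0Z-s_0^2/2}$.

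*Proof.* By (2), $\lambda:=q/r\to\infty$. By Proposition 7 with $t=0$,
$$\mathbb EX'=o(1),\qquad \mathbb E[Y(Y-1)]\to\mu_0^2e^{s_0^2}.\tag{20}$$
Let $U$ be the number of $\pi\in\mathcal S$ for which $G_\pi$ has exactly one monochromatic edge.

**Step 1: a switching.** Choose $(\chi,\pi,u,v)$ uniformly among the quadruples in which $\pi$ is a rainbow stacking of $\chi$ and $(u,v)$ is an ordered edge of $G_\pi$. Obtain $\chi'$ by giving $v$ the colour of $u$. Then $G_\pi$ has exactly one monochromatic edge under $\chi'$.

Each pair $(\chi',\pi)$ with this property arises in exactly $2(r-m+1)$ ways: we choose an end $v$ of the monochromatic edge, and then its old colour. Thus $\mathbb EU=\mu q/(r-m+1)\sim\mu\lambda$. Put $W=\mu U/\mathbb EU$. With respect to the uniform measure on colourings,
$$\chi\text{ has density }Y/\mu,\qquad \chi'\text{ has density }W/\mu.\tag{21}$$

**Step 2: the second moment of $W$.** Let $\pi\ne\pi'$ and $G=G_\pi\cup G_{\pi'}$, and let $J$ be a set of one or two edges of $G$. Consider a colouring whose set of monochromatic edges is exactly $J$. Fix a leaf of $J$, and give it a colour absent from its neighbourhood in $G$. There are at least $r-2m$ choices. Each removes exactly one edge from the monochromatic set, and the old colouring can be recovered from the new one. Repeating if necessary, we see that the monochromatic set of a uniform colouring equals $J$ with probability at most $(r-2m)^{-|J|}\mathbb E[I_\pi I_{\pi'}]$.

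If both $\pi$ and $\pi'$ are counted by $U$, then $J$ is one of at most $q$ single edges or at most $q^2$ pairs of edges. So
$$\mathbb E[U(U-1)]\le(1+o(1))\lambda^2\,\mathbb E[Y(Y-1)].$$
By (20),
$$\limsup\mathbb EW^2\le\mu_0^2e^{s_0^2}.\tag{22}$$

**Step 3: whp $Y(\chi')=Y(\chi)-1$ and $R(\chi')=R(\chi)+O(\varepsilon)$.** The switching destroys the stacking $\pi$. It destroys another stacking $\pi'$ only if the colour of $u$ occurs on a $G_{\pi'}$-neighbour of $v$. The edge $uv$ itself lies in $G_{\pi'}$ for a proportion $x$ of the choices of $(u,v)$. For any other choice, (4) shows that this happens with probability $O(\varepsilon)$, conditional on $I_\pi I_{\pi'}=1$. So the expected number of other stackings destroyed is at most
$$\mu^{-1}\big((\delta+O(\varepsilon))\,\mathbb EX+\mathbb EX'\big)=o(1).$$

To count stackings that are created, condition on $(\chi',\pi,u,v)$. Then $\chi(v)$ is uniform on $r-m+1$ colours, so each stacking of $\chi'$ fails for $\chi$ with probability $O(\varepsilon)$. By (21), the expected number of stackings of $\chi'$ is $\mathbb E[WY]/\mu$. This is $O(1)$ by (20), (22) and Cauchy–Schwarz. So whp no stacking is created.

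Finally, $|R(\chi')-R(\chi)|\le\max_cT_c(\chi)/N$, which is $O(\varepsilon)$ whp by Lemma 6.

**Step 4: the limit.** By Step 3 and (21), for every integer $j\ge0$ and every continuous compactly supported $g$,
$$\mathbb E[Y\mathbf 1_{Y=j+1}\,g(R)]=\mathbb E[W\mathbf 1_{Y=j}\,g(R)]+o(1).$$
The triple $(Y,W,R)$ is tight, and $Y$ and $W$ are bounded in $L^2$. Let $(Y_0,W_0,R_0)$ be any subsequential limit in distribution. By uniform integrability,
$$(j+1)\,\mathbb P(Y_0=j+1\mid R_0)=\mathbb E[W_0\mathbf 1_{Y_0=j}\mid R_0].\tag{23}$$

By (3), $R_0$ has the law of $s_0Z$. Put $\Lambda_0=\mu_0e^{-R_0-s_0^2/2}$. By (19) and the continuity theorem for moment generating functions, $\mathbb E[(Y/\Lambda)g(R)]\to\mathbb Eg(R_0)$. Hence $\mathbb E[Y_0\mid R_0]=\Lambda_0$. Summing (23) over $j$ now gives $\mathbb E[W_0\mid R_0]=\Lambda_0$.

On the other hand, (22) and Fatou's lemma give $\mathbb EW_0^2\le\mu_0^2e^{s_0^2}=\mathbb E\Lambda_0^2$. Therefore $W_0=\Lambda_0$ almost surely. Equation (23) becomes
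$$(j+1)\,\mathbb P(Y_0=j+1\mid R_0)=\Lambda_0\,\mathbb P(Y_0=j\mid R_0).$$
So, given $R_0$, the variable $Y_0$ is Poisson with mean $\Lambda_0$. ∎

**Proposition 9.** With $h=\log\mu-s^2/2$, we have $\mathbb P(Y>0)=F(h,s)+o(1)$.

*Proof.* By passing to subsequences, we may assume that $\mu$ and $s$ converge in $[0,\infty]$.

Suppose first that $s$ is bounded. If $\mu\to0$, both $\mathbb P(Y>0)$ and $F(h,s)$ are at most $\mu$. If $\mu$ has a finite positive limit, Proposition 8 applies. If $\mu\to\infty$, then (16) and (18) with $t=2$ give $\mathbb E[(Y+X')/\Lambda^2]=o(1)$. Together with (19), this gives $\mathbb E(Y/\Lambda-1)^2=o(1)$. So whp $Y>0$, while $F(h,s)\to1$.

Now suppose $s\to\infty$. Then $F(h,s)=\Phi(h/s)+o(1)$. Define
$$\mathcal A=\{\Lambda\ge\max(s,\mu e^{-m})\},\qquad\mathcal B=\{\Lambda\le1/s\}.$$
Since $s^2=o(m)$, whp $\Lambda\ge\mu e^{-m}$. As $\log\Lambda=h-R$, it follows from (3) that
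$$\mathbb P(\mathcal A)=\Phi(h/s)+o(1),\qquad\mathbb P(\mathcal A\cup\mathcal B)=1-o(1).$$
By (19), $\mathbb P(Y>0,\mathcal B)\le s^{-1}\mathbb E[Y/\Lambda]=o(1)$.

Take $u=a/s$ in (19), for each fixed real $a$. By the continuity theorem, the laws of $R/s$ under the finite measures $(Y/\Lambda)\,d\mathbb P$ and $(X/\Lambda^2)\,d\mathbb P$ converge to the standard normal law, as does its law under $\mathbb P$. The distribution functions converge uniformly, and $\mathcal A$ is a half-line in $R$. Hence
$$\mathbb E[Y/\Lambda;\mathcal A]=\mathbb P(\mathcal A)+o(1),\qquad\mathbb E[X/\Lambda^2;\mathcal A]=\mathbb P(\mathcal A)+o(1).$$
By (19) again,
$$\mathbb E\big[(Y+X')/\Lambda^2;\mathcal A\big]\le\frac{\mathbb E[(Y+X')/\Lambda]}{\max(s,\mu e^{-m})}=o(1).$$
Thus $\mathbb E[(Y/\Lambda-1)^2;\mathcal A]=o(1)$, and so $\mathbb P(Y=0,\mathcal A)=o(1)$. Therefore $\mathbb P(Y>0)=\mathbb P(\mathcal A)+o(1)$. ∎

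## 7. Proofs of the main results

We now drop the assumption that $\mu\ge1/n$ and $r\le n^{5d}$. Proposition 9 remains valid for all $r\ge m$. Indeed, if $\mu<1/n$, both $\mathbb P(Y>0)$ and $F(h,s)$ are $o(1)$. If $r>n^{5d}$, then $q/r\to0$, so whp the identity is a stacking, and also $F(h,s)\to1$.

**Proof of Theorem 1.** Regard $h$ and $s$ as functions of a real variable $r\ge m$. The function $h$ is increasing. We have $\rho\sim m/(2\varepsilon)$, so for $r\sim\rho$,
$$s(r)\sim\sigma,\qquad h'(r)=N\sum_{i=1}^{m-1}\frac i{r(r-i)}+\frac1{2r^2}\binom m2\sim\gamma.\tag{24}$$
Expanding $\log p$ gives
$$h(\rho)=(m-1)L-\frac q\rho\Big[1+\frac{2m-1}{6\rho}+\frac{m(m-1)}{6\rho^2}+\frac1{2N}+O(\varepsilon^3)\Big].$$
By definition $\rho=\frac m{2\varepsilon}(1+z)$, where
$$z=\frac{(2m-1)\varepsilon}{3m}+\frac{2\varepsilon^2}9+\frac1{2N}.$$
Thus $q/\rho=(m-1)L/(1+z)$. With errors $O(\varepsilon^2/m+\varepsilon^3+\varepsilon/N)$, the term $\frac{2m-1}{6\rho}$ equals $\frac{(2m-1)\varepsilon}{3m}-\frac49\varepsilon^2$ and the term $\frac{m(m-1)}{6\rho^2}$ equals $\frac23\varepsilon^2$. So the bracket equals $1+z$ with the same error, and
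$$h(\rho)=O(N\varepsilon^3+mN\varepsilon^4+m\varepsilon^2)=o(1).\tag{25}$$

We can write $F(a,b)=\mathbb P(\log\mathcal E-bZ\le a)$, where $\mathcal E$ is a standard exponential variable independent of $Z$. For $b\ge0$, the variables $(\log\mathcal E-bZ)/(1+b)$ are tight and have uniformly bounded densities. So changing $a$ and $b$ by $o(1+b)$ changes $F$ by $o(1)$. Also, $F$ tends to $1$ or $0$ when $a/(1+b)$ tends to $+\infty$ or $-\infty$, respectively.

Take any sequence $r=r(n)$ and put $\xi=\gamma(r-\rho)/(1+\sigma)$. Note that $\gamma\rho\sim(m-1)L$, while $1+\sigma=o((m-1)L)$. Passing to subsequences, there are three cases.

* If $r<\rho/2$, then $\mu\le\exp((m-1)L-q/r)\to0$ and $\xi\to-\infty$. Both sides of (a) tend to $0$.
* If $\xi$ is bounded, then $r\sim\rho$. By (24) and (25), $h(r)=\gamma(r-\rho)+o(1+\sigma)$ and $s\sim\sigma$. Proposition 9 gives (a), and Proposition 8 gives (b).
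* If $r\ge\rho/2$ and $\xi\to\pm\infty$, then $s=O(\sigma)$. By (24), (25) and monotonicity, $h(r)/(1+\sigma)\to\pm\infty$. Proposition 9 again gives (a). ∎

**Proof of Corollary 2.** For $d=2$ we have
$$\gamma\sim4(1-1/m)\log^2n,\qquad\sigma^2\sim2(m-1)\log n/n.$$

(a) For fixed $m$, we have $\sigma\to0$ and $\gamma(\rho-\rho_*)\to0$. So the Poisson limit follows from Theorem 1(b).

To realise a given $c$, extend $\rho_*(n)$ to real arguments using the gamma function. Then $\rho_*'(y)\sim m/(4\log y)$ and $\rho_*''(y)=O(1/y)$. For each large integer $k$, choose a large $y_k$ with $\rho_*'(y_k)=k^{-1}+k^{-4}$, so that $\log y_k\asymp k$. Put $n_j=\lceil y_k\rceil+jk$ for $0\le j\le k^3$. Taylor's theorem gives
$$\rho_*(n_j)=\rho_*(n_0)+j+j/k^3+O(k^8/y_k).$$
These values are $O(k^{-3})$-dense modulo $1$. Hence some $j$ and some integer $r$ satisfy
$$r-\rho_*(n_j)=\frac c{\log^2y_k}+O(k^{-3})=\frac{c+o(1)}{\log^2n_j}.$$

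(b) This is Theorem 1(a) in the cases $\sigma\to0$ and $\sigma\to\infty$.

(c) The condition $m=o(n\log^3n)$ is equivalent to $(1+\sigma)/\gamma\to0$. If it holds, let $r_0$ be an integer nearest to $\rho$. Every other integer is at distance at least $1/2$ from $\rho$, so Theorem 1(a) shows that $r_0$ has the required property.

If the condition fails, then $\gamma=O(\sigma)$ along a subsequence. There, $\mathbb P(Y>0)$ is bounded away from $0$ and $1$ at both $r=\lfloor\rho\rfloor$ and $r=\lfloor\rho\rfloor+1$. Any $r_0$ differs from at least one of these two values, so no $r_0$ works.

(d) Here $\sigma\to\infty$ and $\gamma(r-\rho)\sim-\sigma^2/4$. So whp $Y=0$ by Theorem 1(a). But (24) and (25) give $\log\mathbb EY=h+s^2/2\sim\sigma^2/4\to\infty$. ∎
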